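\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}
\DeclareMathOperator{\HSL}{HSL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\def\nn{\mathbb N_0}
\def\PP{\mathbb P}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fB{{\mathfrak B}}
\def\fj{{\mathfrak j}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\ft{{\mathfrak t}}
\def\lra{\longrightarrow}

\begin{document}

\title[Graded annihilators and weak test elements]{Graded annihilators, HSL-numbers and weak test elements}
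\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Y. Sharp proved that, over an $F$-pure Noetherian local ring $R$,
the modules $R[x,f]\otimes_RM$ over the Frobenius skew polynomial
ring give rise to only finitely many graded annihilators, and he
deduced that $R$ has a test element. This paper examines what happens
in the presence of $x$-torsion. For every Noetherian local ring $R$
of characteristic $p$ and every $e$, we show that $R$ has a
$p^e$-weak test element if and only if its generic formal fibre ring
has uniform HSL-number at most $e$. We extend Sharp's finiteness
theorem, modulo $x$-torsion, to all local rings of finite uniform
HSL-number. Neither excellence nor $F$-finiteness is assumed.

We also show that the corresponding statements without any hypothesis
are false in every prime characteristic. There is a complete normal
local domain with infinitely many such graded annihilators, and a
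normal local domain in which no non-zero element multiplies the tight
closure of every ideal into its Frobenius closure.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}

The subject of this paper is the existence of weak test elements for
tight closure in local rings that need not be excellent.

Let $R$ be a commutative Noetherian ring of prime characteristic $p$,
with Frobenius homomorphism $f$. The Frobenius skew polynomial ring
$R[x,f]=\bigoplus_{n\in\nn}Rx^n$ has the multiplication rule
$xr=r^px$. For an $R$-module $M$ we set
\[
\Phi(M)=\Phi_R(M):=R[x,f]\otimes_RM=\bigoplus_{n\in\nn}Rx^n\otimes_RM .
\]
We identify $M$ with the component of degree $0$, so that $x^nm$
means $x^n\otimes m$. Let $\Gamma_x(H)$ be the submodule of a left
$R[x,f]$-module $H$ formed by the elements killed by a power of $x$,
and put $G(M):=\Phi(M)/\Gamma_x(\Phi(M))$. If $\Gamma_x(H)=0$, then
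$H$ is {\em $x$-torsion-free}, and the $R$-annihilators of its
$R[x,f]$-submodules are radical ideals, called the {\em $H$-special
ideals}. They form a set $\mathcal I(H)$, and the graded annihilators
of the submodules of $H$ are the ideals $\fb R[x,f]$ with
$\fb\in\mathcal I(H)$: see \cite[\S1]{ga}.

Write $R^\circ$ for the set of elements that lie in no minimal prime
of $R$. The {\em Frobenius closure\/} $0^F_M$ is
$M\cap\Gamma_x(\Phi(M))$. The {\em tight closure\/} $0^*_M$ consists
of those $m\in M$ for which some $d\in R^\circ$ satisfies $dx^nm=0$
for all $n\gg0$. An element $c\in R^\circ$ is a {\em $p^e$-weak big
test element\/} if $cx^nm=0$ for all $n\geq e$, all $M$ and all
$m\in0^*_M$. Restricting to finitely generated, respectively cyclic,
$M$ gives the {\em $p^e$-weak test elements for modules}, respectively
{\em for ideals}, of M. Hochster and C. Huneke \cite{HH90}. Test
elements are the case $e=0$.

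R. Y. Sharp \cite[Theorem 3.5]{gatcti} considered a local ring
$(R,\fm)$ for which $E:=E_R(R/\fm)$ has an $x$-torsion-free left
$R[x,f]$-module structure. He proved that one finite set of ideals
contains $\mathcal I(\Phi(M))$ for every finitely generated $M$, that
$R$ has a test element, and that the test ideal belongs to this
finite set. He later showed that the hypothesis is equivalent to
$F$-purity, and extended the conclusions to arbitrary modules
\cite{Fpure,Stight}. For rings that are not $F$-pure, the existence
theorems of Hochster--Huneke \cite[Theorem 6.1]{HH94}, Sharp
\cite{nonred} and Datta--Epstein--Schwede--Tucker \cite{DEST} rely on
excellence hypotheses. The special ideals of $H/\Gamma_x(H)$ remain
relevant there \cite[\S1]{nonred}.

The embedding used in \cite[Theorem 3.5]{gatcti} exists even when $E$
has $x$-torsion. One might therefore hope that, over any local ring,
the modules $G(M)$ have only finitely many special ideals between
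them, and that test elements exist modulo Frobenius closure. We prove
this when the $x$-torsion is bounded, and disprove it in general.

The HSL-number $\HSL(H)$ is the least $e$ with $x^e\Gamma_x(H)=0$, or
$\infty$ if there is no such $e$. We define the {\em uniform
HSL-number\/} of $R$ by
\[
\eta(R):=\sup\{\HSL(\Phi(M)):M\text{ an $R$-module}\}.
\]
Thus $\eta(R)=0$ means that $R$ is $F$-pure. Bounds of this kind for
ideals were studied by M. Katzman and Sharp \cite{KS}, and H. Brenner
\cite{Br} showed that they need not exist. For local $R$, we call
$(R^\circ)^{-1}\widehat R$ the {\em generic formal fibre ring}. Our
main results are the following.

\begin{enumerate}
\item[(A)] A local ring $R$ has a $p^e$-weak test element for modules
if and only if $\eta((R^\circ)^{-1}\widehat R)\leq e$, and it then has
a big one (Theorem \ref{main}). If $e$ is left unspecified, the same
criterion applies to ideals (Corollary \ref{ideals}).
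\item[(B)] If $R$ is local and $\eta(R)<\infty$, then
$\bigcup_M\mathcal I(G(M))$ is finite, and its smallest member of
positive height is $\bigcap_M(0^F_M:_R0^*_M)$ (Theorem \ref{finite}).
The hypothesis can be tested on $E$ (Proposition \ref{testE}).
\item[(C)] For every $p$, finiteness fails for some complete normal
local domain, even if only cyclic modules are used. Moreover, some
normal local domain has $\bigcap_{\fa}(\fa^F:\fa^*)=0$ (Theorem
\ref{counter}).
\end{enumerate}

For $e>0$, the inequality $\eta\leq e$ is not detected by a splitting
of Frobenius, and the main difficulty in (A) and (B) is to keep it on
passing to an $F$-finite ring. This is done in \S2, by means of a
result on regular subrings of power series rings. The example in (C)
is a cone over a product of curves in a family whose \'etale covers
have Hasse invariants vanishing along infinitely many divisors.

\section{\sc Uniform HSL-numbers}

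\begin{ntn}
We keep the notation of the Introduction. Commutative rings are
Noetherian and of characteristic $p$. The letter $e$ denotes a
non-negative integer, and $q:=p^e$. The unit ideal has infinite
height. For $w\in R^n$, we write $w^{[q]}$ for the vector of $q$th
powers of its entries; for a submodule $N$ of $R^n$, the $w^{[q]}$
with $w\in N$ generate $N^{[q]}$. Thus
$Rx^e\otimes_R(R^n/N)=R^n/N^{[q]}$.
\end{ntn}

\begin{rmks}\label{basic}
(i) The part of $\Phi(M)$ in degrees $\geq j$ is a shift of
$\Phi(Rx^j\otimes_RM)$. Hence $\eta(R)\leq e$ if and only if
$x^{e+1}m=0$ implies $x^em=0$, for every element $m$ of every
$R$-module.

(ii) For an $R$-algebra $R'$ we have
$\Phi_{R'}(R'\otimes_RM)=R'\otimes_R\Phi_R(M)$. So $\Phi_R$ and
$\Phi_{S^{-1}R}$ agree on $S^{-1}R$-modules, and
$\eta(R)=\sup_{\fp}\eta(R_\fp)$. For local $R$, the functors $\Phi_R$
and $\Phi_{\widehat R}$ agree on modules of finite length.

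(iii) If $f^a$ factors as $R\to R'\to R$, then
$\eta(R)\leq\eta(R')+a$. Indeed, if $m\in0^F_M$ and
$\eta(R')\leq e$, then $x^e$ kills $1\otimes m$ in
$\Phi_{R'}(R'\otimes_RM)$, and base change along $R'\to R$ gives
$x^{e+a}m=0$. This applies to $R'=R_{\rm red}$ for large $a$.
\end{rmks}

\begin{lem}\label{fl}
Let $(R,\fm)$ be local and $c\in R$. Suppose that $x^{e+1}m=0$
implies $cx^em=0$ for all elements $m$ of modules of finite length.
Then $\eta(\widehat R[1/c])\leq e$.
\end{lem}

\begin{proof}
Let $M$ be an $\widehat R$-module and let $m\in M$ satisfy
$x^{e+1}m=0$. We show that $cx^em=0$, which suffices by
\ref{basic}(i),(ii). The given relation holds in $\Phi$ of a finitely
generated submodule, so we may take $M$ finitely generated. Applied
to $M/\fm^jM$, the hypothesis puts $cx^em$ in
$\fm^j(\widehat Rx^e\otimes_{\widehat R}M)$ for every $j$. Now use
Krull's Intersection Theorem.
\end{proof}

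The next result relates $\eta$ to the hypothesis of \cite{gatcti}.

\begin{prop}\label{testE}
Let $(R,\fm)$ be local, and let ${}^eE$ denote $E=E_R(R/\fm)$ with
scalars restricted along $f^e$. Then $\eta(R)\leq e$ if and only if
$0^F_{{}^eE}=0$. In particular, $\eta(R)\leq e$ if the $R$-module
structure of ${}^eE$ extends to an $x$-torsion-free left
$R[x,f]$-module structure.
\end{prop}

\begin{proof}
The additive map $Rx^e\otimes_R{}^eE\to E$, $rx^e\otimes g\mapsto rg$,
shows that $x^e\otimes g=0$ only if $g=0$. So $\eta(R)\leq e$ implies
$0^F_{{}^eE}=0$.

Conversely, suppose that $0^F_{{}^eE}=0$. Make
$U:=Rx^{e+1}\otimes_R{}^eE$ an $R$-module by the original action on
the factor $E$. The linear map $E\to U$, $g\mapsto x^{e+1}\otimes g$,
is injective, and so has a retraction $\rho$. For $r\in R$, the
endomorphism $g\mapsto\rho(rx^{e+1}\otimes g)$ of $E$ is
multiplication by an element $\psi(r)\in\widehat R$. The map $\psi$ is
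additive, $\psi(1)=1$ and $\psi(a^{pq}r)=a^q\psi(r)$. For any $M$ it
therefore induces a map
$Rx^{e+1}\otimes_RM\to\widehat R\otimes_RRx^e\otimes_RM$ taking
$x^{e+1}m$ to $1\otimes x^em$. By faithful flatness and
\ref{basic}(i), $\eta(R)\leq e$.

For the last claim, use the multiplication map
$\Phi({}^eE)\to{}^eE$.
\end{proof}

We shall need three further tools. The first goes back to Raynaud and
Gruson \cite{RG}.

\begin{lem}\label{pointed}
Let $n_1,n_2$ be elements of finitely generated $R$-modules
$N_1,N_2$. Suppose that $n_1\otimes m=0$ implies $n_2\otimes m=0$ for
every element $m$ of every $R$-module. Then some homomorphism
$N_1\to N_2$ takes $n_1$ to $n_2$.
\end{lem}

\begin{proof}
The hypothesis says that $N_2\to(N_1\oplus N_2)/R(n_1,-n_2)$ is pure.
Its cokernel is finitely presented, so it has a retraction. Compose
this with the natural map from $N_1$.
\end{proof}

\begin{lem}\label{cyclic}
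Let $N$ be a submodule of $R^n$, let $u,v\in R$, and let
$\alpha:R^n\to R$ send the $i$th basis vector to $u^{i-1}v^{n-i}$. Put
$\fa:=\alpha(N)$.
\begin{enumerate}
\item Suppose that $u,v$ is a regular sequence on an $R$-algebra
$R'$. If $c\in R$ and $w\in R^n$ satisfy $c\alpha(w)^q\in\fa^{[q]}$,
then $cw^{[q]}$ is congruent, modulo $(u^q,v^q)R'^n$, to an element
of $N^{[q]}$.
\item If $u,v$ is a regular sequence on $R$ which annihilates
$M:=R^n/N$, then $\alpha$ induces a monomorphism
$\Phi(M)\to\Phi(R/\fa)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first part, $cw^{[q]}$ differs from an element of $N^{[q]}$ by
a linear relation among the monomials of degree $n-1$ in $u^q,v^q$.
As $u^q,v^q$ is regular, hence quasi-regular, on $R'$, the
coefficients of this relation lie in $(u^q,v^q)R'$. In the second
part, all such relations lie in $(u^q,v^q)R^n\subseteq N^{[q]}$, so
$R^n/N^{[q]}\to R/\fa^{[q]}$ is injective for every $q$.
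\end{proof}

The third tool is the Matlis dual, in the sense of Sharp and Yoshino
\cite{SY}, of the Hartshorne--Speiser--Lyubeznik Theorem
\cite[Proposition 4.4]{Ly} and of \cite[Corollary 3.11]{ga}; see also
Blickle--B\"ockle \cite{BB}.

\begin{thm}\label{dual}
Let $T$ be an $F$-finite complete local ring, $N$ a finitely
generated $T$-module, and $\phi:N\to N$ an additive map with
$\phi(a^py)=a\phi(y)$ for all $a\in T$ and $y\in N$. Then the
submodules $\phi^n(N)$ have a constant value $\underline N$ for
$n\gg0$. As $N'$ runs through the $\phi$-stable submodules of
$\underline N$, the ideals $(N':_T\underline N)$ form a finite set of
radical ideals.
\end{thm}

\section{\sc Passage to an $F$-finite ring}

\begin{thm}\label{subring}
Let $k$ be a field of characteristic $p$, let
$Q:=k[[z_1,\ldots,z_s]]$, and let $g_1,\ldots,g_r\in Q$. For every
$q=p^e$ there is a complete regular local ring $Q_0$ with
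\[
Q^q[z_1,\ldots,z_s,g_1,\ldots,g_r]\subseteq Q_0\subseteq Q
\]
which is module-finite over $Q^q:=f^e(Q)$ and has $z_1,\ldots,z_s$ as
a regular system of parameters.
\end{thm}

\begin{proof}
It is enough to treat $q=p$: by Cohen's Theorem, $Q_0$ is again a
power series ring in the $z_i$ over a field, and so the construction
can be repeated. We shall obtain $Q_0$ as the ring of constants of a
commuting family of derivations.

Let $\fn$ be the maximal ideal of $Q$ and $\Lambda$ a $p$-basis of
$k$. Let $\partial_\lambda$ $(\lambda\in\Lambda)$ be the dual
derivations of $k$, acting on $Q$ coefficientwise. The derivations
$\varepsilon_\lambda:=\lambda\partial_\lambda$ commute and satisfy
$\varepsilon_\lambda^p=\varepsilon_\lambda$. Say that a family of
elements of $Q$ {\em tends to zero\/} if each power of $\fn$ contains
all but finitely many of its members. For each $a\in Q$, the family
$(\partial_\lambda a)_\lambda$ tends to zero.

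Put $g:=(g_1,\ldots,g_r)$. The $Q$-module generated by the vectors
$\partial_\lambda g$ is generated by those with $\lambda$ in some
finite set $\Lambda_0$. By the Artin--Rees Lemma we can write
\[
\partial_\gamma g=\sum_{\lambda\in\Lambda_0}c_{\gamma\lambda}\,
\partial_\lambda g\qquad(\gamma\in\Lambda\setminus\Lambda_0),
\]
with each family $(c_{\gamma\lambda})_\gamma$ tending to zero. The set
$\Lambda'$ of those $\gamma\notin\Lambda_0$ for which all
$c_{\gamma\lambda}$ lie in $\fn$ is cofinite in $\Lambda$. For
$\gamma\in\Lambda'$ set
\[
\delta_\gamma:=\varepsilon_\gamma-\gamma\sum_{\lambda\in\Lambda_0}
c_{\gamma\lambda}\,\partial_\lambda .
\]
This derivation kills the $z_i$ and the $g_i$, preserves the powers
of $\fn$, and induces $\varepsilon_\gamma$ on
$\gr Q=k[z_1,\ldots,z_s]$.

For each $n$, choose a finite set $\Lambda'_n\subseteq\Lambda'$ such
that $c_{\gamma\lambda}$ and $\partial_\gamma c_{\gamma'\lambda}$ lie
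in $\fn^n$ for all $\gamma\in\Lambda'\setminus\Lambda'_n$,
$\gamma'\in\Lambda'$ and $\lambda\in\Lambda_0$. This is possible
because only finitely many $c_{\gamma'\lambda}$ lie outside $\fn^n$.
Then:
\begin{itemize}
\item[$(*)$] for $\gamma\in\Lambda'\setminus\Lambda'_n$, the operator
induced by $\delta_\gamma$ on $Q/\fn^n$ is $\varepsilon_\gamma$, and
it commutes with those induced by all the $\delta_{\gamma'}$.
\end{itemize}

We now construct commuting derivations $\theta_\gamma$
$(\gamma\in\Lambda')$ such that $\theta_\gamma^p=\theta_\gamma$ and
$\theta_\gamma$ induces $\varepsilon_\gamma$ on $\gr Q$. If $\gamma$
lies in no $\Lambda'_n$, take
$\theta_\gamma:=\delta_\gamma=\varepsilon_\gamma$. Enumerate the other
indices as a finite or infinite sequence $\gamma_1,\gamma_2,\ldots$,
and suppose that $\theta_{\gamma_i}$ has been constructed for $i<j$.
Set
\[
\delta:=\Big(\prod_{i<j}\big(1-(\ad\theta_{\gamma_i})^{p-1}\big)\Big)
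(\delta_{\gamma_j}).
\]
As $(\ad\theta_{\gamma_i})^p=\ad\theta_{\gamma_i}$, the derivation
$\delta$ commutes with $\theta_{\gamma_i}$ for $i<j$. It induces
$\varepsilon_{\gamma_j}$ on $\gr Q$, so $\delta^p-\delta$ raises
$\fn$-adic order. Therefore
$\delta^{p^{a+1}}-\delta^{p^a}=(\delta^p-\delta)^{p^a}$ maps $Q$ into
$\fn^{p^a}$, and the derivations $\delta^{p^a}$ converge uniformly.
Take $\theta_{\gamma_j}$ to be their limit.

All the $\theta_\gamma$ are obtained from the $\delta_{\gamma'}$ by
sums, brackets, $p$th powers and limits. So they kill the $z_i$ and
the $g_i$. By $(*)$ and the construction, they all commute, and
$\theta_\gamma$ acts on $Q/\fn^n$ as $\varepsilon_\gamma$ when
$\gamma\notin\Lambda'_n$. Hence $(\theta_\gamma a)_\gamma$ tends to
zero for each $a\in Q$.

Let $Q_0:=\bigcap_\gamma\ker\theta_\gamma$. This is a closed subring
containing $Q^p$, the $z_i$ and the $g_i$. The product
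$\prod_\gamma(1-\theta_\gamma^{p-1})$ converges pointwise to a
filtration-preserving projection of $Q$ onto $Q_0$. On $\gr Q$ it
induces a projection onto $k_0[z_1,\ldots,z_s]$, where
$k_0:=k^p(\Lambda\setminus\Lambda')$. Thus $Q_0$ is complete for the
induced filtration, with associated graded ring
$k_0[z_1,\ldots,z_s]$. It is therefore a complete regular local ring
with regular parameters $z_i$. Finally, $Q_0/(z_1^p,\ldots,z_s^p)$
has finite dimension over $k^p$, so $Q_0$ is module-finite over the
complete ring $Q^p$.
\end{proof}

The ring $T^*$ below is a complete version of the Gamma construction
of \cite[\S6]{HH94}. Theorem \ref{subring} allows us to describe its
Frobenius kernels by finite algebras over the original ring.

\begin{prop}\label{cover}
Let $T$ be a complete local ring. There exist an $F$-finite complete
local ring $T^*$, faithfully flat over $T$, and module-finite
$T$-algebras $B_e,B_{e+1}$, with the following property. If
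$T'\in\{T,T^*\}$, $j\in\{e,e+1\}$ and $m$ is an element of a
$T'$-module $M$, then
\[
x^jm=0\text{ in }\Phi_{T'}(M)\quad\Longleftrightarrow\quad
1\otimes m=0\text{ in }B_j\otimes_TM .
\]
\end{prop}

\begin{proof}
Write $T=Q/(g_1,\ldots,g_r)$, with $Q$ as in Theorem \ref{subring}.
Apply that theorem for the exponent $p^j$ and take $p^j$th roots. We
obtain a regular local ring $Q_j\subseteq Q^{1/p^j}$, module-finite
over $Q$, which contains the $g_i^{1/p^j}$ and has the $z_i^{1/p^j}$
as regular parameters. Its residue field $k_j$ is a finite extension
of $k$ inside $k^{1/p^j}$. So there is a finite subset $\Lambda_1$ of
a $p$-basis $\Lambda$ of $k$ such that
$k_j\subseteq k(\Lambda_1^{1/p^j})$ for both values of $j$. Let $k^*$
be obtained from $k$ by adjoining all $p$-power roots of the elements
of $\Lambda\setminus\Lambda_1$. Then $k^*$ is $F$-finite, and
$k_j\otimes_kk^*$ is a field. Put
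\[
Q^*:=k^*[[z_1,\ldots,z_s]],\quad T^*:=T\otimes_QQ^*,\quad
B_j:=Q_j/(g_1^{1/p^j},\ldots,g_r^{1/p^j}).
\]
The ring $Q_j\otimes_QQ^*$ is a module-finite extension of $Q^*$, and
its quotient by the $z_i^{1/p^j}$ is the field $k_j\otimes_kk^*$. It
is therefore regular local. The maps
\[
Q_j\lra Q^{1/p^j}\quad\text{and}\quad
Q_j\otimes_QQ^*\lra(Q^*)^{1/p^j}
\]
take regular systems of parameters to regular systems of parameters,
and so are faithfully flat. Factoring out the $g_i^{1/p^j}$, we see
that $f^j:T'\to T'$ is the composite of $T'\to B_j\otimes_TT'$ with a
faithfully flat map. The claim follows.
\end{proof}

\section{\sc Weak test elements and special ideals}

\begin{prop}\label{key}
Let $R$ be local, and let $S$ be a multiplicatively closed subset of
$R$ with $\eta(S^{-1}\widehat R)\leq e$. Then there exist $c\in S$ and
a finite set $\mathcal I$ of radical ideals of $R$ with the following
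property. For each element $m$ of each $R$-module $M$ there is
$\fb(m)\in\mathcal I$ such that
\begin{enumerate}
\item[(a)] if $d\in R$ and $dx^nm=0$ for all $n\gg0$, then
$d\in\fb(m)$;
\item[(b)] $(c^2b)^qx^nm=0$ for all $b\in\fb(m)$ and all $n\geq e$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{cover} to $T=\widehat R$. By the hypothesis
and Lemma \ref{pointed}, there is an $S^{-1}T$-linear map
$S^{-1}B_{e+1}\to S^{-1}B_e$ taking $1$ to $1$. Clearing denominators
gives a $T$-linear map $B_{e+1}\to B_e$ taking $1$ to the image of
some $c\in S$. Consequently, for elements of $T^*$-modules,
$x^{e+1}m=0$ implies $c^qx^em=x^ecm=0$.

The right $T^*$-modules $T^*x^{e+1}$ and $T^*x^e$ are finitely
generated. A second use of Lemma \ref{pointed} now gives an additive
map $\phi:T^*\to T^*$ with
\[
\phi(1)=c^q,\qquad\phi(a^{pq}y)=a^q\phi(y)\quad(a,y\in T^*).
\]
Let $N$ be $T^*$ with the module structure $a\cdot y:=a^qy$. Theorem
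\ref{dual} applies to $N$ and $\phi$. Let $\mathcal I$ consist of the
contractions to $R$ of the finitely many ideals that it provides.
Note that $c^2\cdot1\in\underline N$. Indeed, if
$c^2\cdot1\in\phi^n(N)$, then $c^p\cdot1\in\phi^n(N)$, and so
$c^2\cdot1=\phi(c^p\cdot1)\in\phi^{n+1}(N)$.

Given $m\in M$, let $J_n$ be the annihilator in $T^*$ of
$x^n(1\otimes m)\in\Phi_{T^*}(T^*\otimes_RM)$. By faithful flatness,
$J_n\cap R=(0:_Rx^nm)$. For $n\geq e$, the rule
$yx^{n+1}\otimes m'\mapsto\phi(y)x^n\otimes m'$ is well defined, so
$\phi(J_{n+1})\subseteq J_n$. The ideals $N_j:=\bigcap_{n\geq j}J_n$
form an ascending chain of submodules of $N$, and
\[
\phi(N_{j+1})\subseteq N_j\quad\text{for all }j\geq e.
\]
Their eventual constant value $N_\infty$ is thus $\phi$-stable. Put
\[
\fB:=(N_\infty\cap\underline N:_{T^*}\underline N),\qquad
\fb(m):=\fB\cap R\in\mathcal I .
\]
An element $d$ as in (a) lies in the ideal $N_\infty$, so
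$d\cdot N\subseteq N_\infty$ and $d\in\fb(m)$.

To prove (b), suppose that $j\geq e$ and
$\fB\cdot\underline N\subseteq N_{j+1}$. For $b\in\fB$ we have
$b\cdot\underline N=\phi(b^p\cdot\underline N)\subseteq N_j$. By
descending induction, $\fB\cdot\underline N\subseteq N_e$. In
particular, $(c^2b)^q=b\cdot(c^2\cdot1)\in N_e$ for all $b\in\fB$.
\end{proof}

\begin{thm}\label{main}
Let $R$ be any Noetherian local ring of characteristic $p$, and let
$e\in\nn$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $R$ has a $p^e$-weak big test element;
\item[(ii)] $R$ has a $p^e$-weak test element for modules;
\item[(iii)] $\eta((R^\circ)^{-1}\widehat R)\leq e$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Since $0^F_M\subseteq0^*_M$, Lemma \ref{fl}
shows that (ii) implies (iii). Assume (iii), and apply Proposition
\ref{key} with $S=R^\circ$. As $\mathcal I$ is finite, some
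$b\in R^\circ$ lies in every member of $\mathcal I$ that meets
$R^\circ$. If $m\in0^*_M$, then $\fb(m)$ meets $R^\circ$ by
\ref{key}(a), and so contains $b$. By \ref{key}(b), $(c^2b)^q$ is a
$p^e$-weak big test element.
\end{proof}

\begin{cor}\label{ideals}
For a local ring $(R,\fm)$, the following are equivalent: $R$ has a
weak test element for ideals; $R$ has a weak big test element;
$\eta((R^\circ)^{-1}\widehat R)$ is finite.
\end{cor}

\begin{proof}
Let $c$ be a $p^e$-weak test element for ideals, and put
$T:=(\widehat R)_{\rm red}$. By Theorem \ref{main} and
\ref{basic}(ii),(iii), it is enough to show that $\eta(T_P)\leq e$
for each prime $P$ of $T$ that avoids the image of $R^\circ$.

First, $ct^q\in\fa^{[q]}$ for every ideal $\fa$ of $T$ and every
$t\in\fa^F$. To see this when $\fa$ has finite colength, write its
inverse image in $\widehat R$ as $\fa_0\widehat R$ with
$\fa_0\subseteq R$, and choose $r\in R$ congruent to $t$ modulo
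$\fa$. Then $r\in\fa_0^F$, so $cr^q\in\fa_0^{[q]}$. The general case
follows by using the ideals $\fa+\fm^jT$ and Krull's Theorem.

Let $T'$ be the product of the normalizations of the rings $T/\fp$,
where $\fp$ is minimal and $\dim T/\fp\geq2$. It is a finite
$T$-module, and is zero or has depth at least $2$. The intersection
$\fk$ of the other minimal primes annihilates $\ker(T\to T')$.

Let $M=T^n/N$, and suppose that the class $m$ of $w\in T^n$ satisfies
$x^{e+1}m=0$. If $T'\neq0$, choose, for any $j$, a $T'$-regular
sequence $u,v$ in $\fm^jT$. In the notation of Lemma \ref{cyclic} we
have $\alpha(w)\in\fa^F$, so $c\alpha(w)^q\in\fa^{[q]}$. By that
lemma, the image of $cw^{[q]}$ in $T'^n$ lies in the image of
$N^{[q]}$ modulo $\fm^jT'^n$. By Krull's Theorem it lies in the image
of $N^{[q]}$; this is trivial if $T'=0$. Hence $\fk cx^em=0$.

Lemma \ref{fl} now gives $\eta(T_P)\leq e$ when $P\not\supseteq\fk$.
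If $P\supseteq\fk$, then $P$ is minimal or maximal, and it can be
maximal only when $\dim R=0$. So in this case $T_P$ is a field.
\end{proof}

We come to the extension of Sharp's finiteness theorem. When $e=0$,
the ideals $\ft$ and $\ft^{\rm fg}$ below are the big test ideal and
the test ideal.

\begin{thm}\label{finite}
Let $R$ be local with $\eta(R)\leq e$, and let $\mathcal S(R)$ be the
union of the sets $\mathcal I(G(M))$ over all $R$-modules $M$. Then
\begin{enumerate}
\item[(i)] $\mathcal S(R)$ is finite and closed under intersection;
\item[(ii)] its smallest member of positive height is
$\ft:=\bigcap_M(0^F_M:_R0^*_M)$;
\item[(iii)] $b^q$ is a $p^e$-weak big test element for every
$b\in\ft\cap R^\circ$;
\item[(iv)] the intersection $\ft^{\rm fg}$ of the ideals
$(0^F_M:_R0^*_M)$ for finitely generated $M$ belongs to
$\mathcal S(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{fl}, $\eta(\widehat R)\leq e$. Apply Proposition
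\ref{key} with $S=\{1\}$, so that $c=1$. For $d\in R$, the element
$dx^nm$ is $x$-torsion if and only if $d^qx^{n+e}m=0$. Since $\fb(m)$
is radical, \ref{key}(a),(b) show that $\fb(m)$ is exactly the
$R$-annihilator of the submodule of $G(M)$ generated by the image of
$m$. In particular, $\fb(m)\in\mathcal S(R)$.

An element $dx^n$ kills an element of $G(M)$ precisely when it kills
its homogeneous components. By \ref{basic}(i), each member of
$\mathcal S(R)$ is therefore an intersection of ideals of the form
$\fb(m)$. So $\mathcal S(R)$ is finite. Direct sums of modules show
that it is closed under intersection.

If $m\in0^*_M$, then $x^nm\in0^*_{Rx^n\otimes_RM}$ for all $n$. Hence
$\ft$ is the intersection of the $\fb(m)$ with $m\in0^*_M$ for some
$M$, and $\ft^{\rm fg}$ is the same intersection with $M$ finitely
generated. Both belong to $\mathcal S(R)$, and (iii) follows from
\ref{key}(b). Finally, by \ref{key}(a),(b), we have $m\in0^*_M$ if and
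only if $\fb(m)$ has positive height. This proves (ii).
\end{proof}

For examples we use the following case of a theorem of P. Charters
and S. Loepp.

\begin{thm}[{\cite[Theorem 3.1]{CL}}]\label{CL}
Let $T$ be a complete local domain of characteristic $p$, and let $P$
be a non-maximal prime of $T$. There is a Noetherian local domain $R$
with completion $T$ such that the primes of $T$ contracting to zero
are exactly those contained in $P$. Thus $(R^\circ)^{-1}T=T_P$.
\end{thm}

\begin{ex}
Let $e\geq1$, and put
\[
T:=\mathbb F_p[[t,u,v,w]]/(w^q-u^{q+1}-v^{q+1}),\qquad P:=(u,v,w)T .
\]
This hypersurface is regular outside $V(P)$, and so is a normal
domain. Since $f^e$ factors through the regular subring
$\mathbb F_p[[t,u,v]]$, we have $\eta(T)\leq e$ by \ref{basic}(iii).
Also $w^q\in(u,v)^{[q]}$, while $w^{q/p}\notin(u,v)T_P$. Hence
$\eta(T_P)=e$. The ring $R$ given by Theorem \ref{CL} is a normal
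Gorenstein local domain of dimension $3$. It has a $p^e$-weak big
test element, but no $p^{e-1}$-weak test element for modules.
\end{ex}

\section{\sc A ring with infinitely many special ideals}

We now show that the hypothesis of Theorem \ref{finite} cannot be
omitted. The construction was suggested by the variation of $p$-ranks
of \'etale covers in families of curves, as in the work of A.
Tamagawa \cite{Ta}, but none of those results is needed.

\begin{ntn}\label{setup}
Let $k:=\overline{\mathbb F}_p$ and $\ell:=p^2-1$. Choose an elliptic
curve $C$ over $k$, with origin $o$, and a group $\Sigma$ of
automorphisms of $(C,o)$ of prime order different from $p$. For odd
$p$ take $\Sigma=\{\pm1\}$; for $p=2$ take the supersingular curve and
$|\Sigma|=3$. Let $\pi:C\to C/\Sigma=\PP^1$ be the quotient map, and
choose the coordinate $u$ on $\PP^1$ so that $\pi(o)=\infty$.

Let $g_0=\sum b_iu^i\in k[u]$ have degree $2\ell-2$. The coefficient
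of $u^\ell$ in $(u-a)(u-a')g_0$ is
\[
\beta(a,a'):=b_{\ell-2}-(a+a')b_{\ell-1}+aa'b_\ell .
\]
We take $g_0$ general. Then its roots are simple and are not branch
values of $\pi$, and $\beta=0$ defines the graph of an automorphism of
$\PP^1$ which maps no branch value to a branch value. Let
$Z\subset C\times C$ be the inverse image of this graph. It is the
fibre product of two $\Sigma$-covers of $\PP^1$ with disjoint branch
loci. So $Z$ is smooth, and the projection $Z\to C$ has a point of
total ramification. Hence $Z$ is irreducible, of genus at least $2$.

Choose a closed point $(a_1,a_2)\in Z$ such that $\pi(a_1),\pi(a_2)$
are distinct and are neither branch values nor roots of $g_0$. Let
$A$ be the completed local ring of $C\times C$ at this point, and let
$t_1,t_2\in C(A)$ be the tautological points.

All points of $C(k)$ have finite order. So there is an integer
$\nu_0>1$, prime to $p$, such that multiplication by $\nu_0$ fixes
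$a_1$, $a_2$ and all points above the roots of $g_0$. In what follows
$\nu$ runs through $1,\nu_0,\nu_0^2,\ldots$. The \'etale map $[\nu]$
induces an automorphism of $A$. Thus there are unique
$s_1,s_2\in C(A)$, reducing to $a_1,a_2$, with $\nu s_i=t_i$. Set
\[
g_\nu:=(u-\pi(s_1))(u-\pi(s_2))g_0\in A[u],\qquad
h_\nu:=\beta(\pi(s_1),\pi(s_2))\in A .
\]
\end{ntn}

\begin{lem}\label{distinct}
Each $h_\nu$ is part of a regular system of parameters for $A$, and
the prime ideals $h_\nu A$ are distinct.
\end{lem}

\begin{proof}
The element $h_1$ is a local equation for the smooth curve $Z$, and
$h_\nu$ is its image under an automorphism of $A$. The map
$\Spec(A/h_\nu A)\to C\times C$ given by $(t_1,t_2)$ dominates the
curve $[\nu]Z$, so it suffices to show that these curves are distinct.

Suppose that $[\nu]Z=[\nu']Z=:Z'$. The two induced maps from $Z$ to
the normalization of $Z'$ are unramified. As $Z$ has genus at least
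$2$, Hurwitz's formula shows that they have the same degree $d$. For
a symmetric ample line bundle $\mathcal L$ on $C\times C$ we get
$\nu^2\deg\mathcal L|_Z=d\deg\mathcal L|_{Z'}=\nu'^2\deg\mathcal L|_Z$.
Hence $\nu=\nu'$.
\end{proof}

We write $F$ for the action of absolute Frobenius on cohomology.

\begin{lem}\label{covers}
There is a smooth projective $A$-scheme $X$, with geometrically
connected fibres of dimension $\ell$, which has the following
property. For each $\nu$ there are a finite \'etale cover $W\to X$ and
a class $\xi\in H^\ell(W,\mathcal O_W)$ such that $A\xi$ is a free
direct summand of rank one and $F^2\xi=h_\nu^{p^2-1}\xi$.
\end{lem}

\begin{proof}
On $C_A$, the function $g_\nu\circ\pi$ has divisor
$D_\nu-2\ell|\Sigma|\,o$, where $D_\nu$ is a sum of disjoint sections:
the $\Sigma$-conjugates of $s_1,s_2$ and the points above the roots of
$g_0$. Our choices ensure that $D_\nu\leq[\nu]^*D_1$.

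Let $X_1\to C_A$ be the cyclic cover obtained by extracting an
$\ell$th root of $g_1\circ\pi$. It is totally ramified along $D_1$ and
\'etale elsewhere, so $X_1$ is smooth over $A$ with geometrically
connected fibres. Let $X_\nu\to C_A$ be its pull-back along $[\nu]$.
Then $X_\nu\to X_1$ is finite \'etale. The pull-back of
$g_\nu\circ\pi$ along $X_\nu\to C_A$ has divisor divisible by $\ell$.
Extracting an $\ell$th root of it therefore gives a finite \'etale
cover $W_\nu\to X_\nu$ of degree $\ell$.

Let $Y\to\PP^1_A$ be the smooth cyclic cover $y^\ell=g_\nu(u)$. As
$W_\nu$ is normal, the finite map $W_\nu\to\PP^1_A$ factors through
$Y$. Both schemes are regular, so $W_\nu\to Y$ is finite and flat, and
its degree $\ell|\Sigma|$ is prime to $p$.

The direct image of $\mathcal O_Y$ on $\PP^1_A$ is
$\bigoplus_{i=0}^{\ell-1}y^i\mathcal O(-2i)$. The summand with $i=1$
contributes to $H^1(Y,\mathcal O_Y)$ a free summand generated by the
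\v Cech class $\zeta$ of $y/u$. Since
$(y/u)^{p^2}=yg_\nu(u)/u^{\ell+1}$, and $h_\nu$ is the coefficient of
$u^\ell$ in $g_\nu$, we have $F^2\zeta=h_\nu\zeta$.

Let $X$, $W$ and $Y^\ell$ be the $\ell$-fold fibre powers over $A$ of
$X_1$, $W_\nu$ and $Y$. By the K\"unneth formula, the product of the
$\ell$ pull-backs of $\zeta$ generates a free direct summand of
$H^\ell(Y^\ell,\mathcal O)$, and $F^2$ multiplies this class by
$h_\nu^\ell$. Let $\xi$ be its pull-back to $W$. The map
$W\to Y^\ell$ is finite and flat of degree prime to $p$, so the trace
splits the pull-back on cohomology.
\end{proof}

\begin{ntn}
Choose an ample line bundle $L$ on $X$ such that
$B:=\bigoplus_{j\geq0}H^0(X,L^j)$ is generated over $B_0=A$ in degree
$1$. This is an excellent normal domain. Its completion $T$ at the
homogeneous maximal ideal is a normal local domain of dimension
$p^2+2$. We have $T=A\oplus P$, where $P:=B_+T$ is a prime of height
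$\ell+1$. Put $P_\nu:=h_\nu A\oplus P$.
\end{ntn}

The truncation in the next proof follows an idea of G. Lyubeznik and
K. E. Smith \cite{LS}.

\begin{prop}\label{modules}
Let $\fj$ be a proper ideal of $A$ containing $h_\nu$. There are a
finitely generated $T$-module $M$, killed by a power of
$\fj\oplus P$, and an element $m\in M$ such that
\begin{enumerate}
\item[(a)] some fixed power of $P_\nu$ kills $x^nm$ for all $n$;
\item[(b)] for $c\in T$, we have $cm\in0^F_M$ if and only if
$c\in\fj\oplus P$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h:=h_\nu$, and take $W$ and $\xi$ from Lemma \ref{covers}. The
ring $B':=\bigoplus_{j\geq0}H^0(W,L^j)$ is a finite $B$-algebra,
\'etale away from $V(B_+)$. Put
\[
N:=H^{\ell+1}_{B_+}(B')=\bigoplus_{j\in\mathbb Z}H^\ell(W,L^j).
\]
Each $N_j$ is finitely generated over $A$, $N_j=0$ for $j\gg0$, and
$\xi\in N_0$. Local cohomology with support in $B_+$ vanishes above
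degree $\ell+1$, so
$Bx^n\otimes_BN\cong H^{\ell+1}_{B_+}(Bx^n\otimes_BB')$. The relative
Frobenius map $Bx^n\otimes_BB'\to B'$ is an isomorphism away from
$V(B_+)$. Since $\ell+1\geq2$, we obtain an isomorphism
\[
Bx^n\otimes_BN\stackrel{\cong}{\lra}N,\qquad
bx^n\otimes y\longmapsto bF^n(y).
\]
It is homogeneous if $bx^n\otimes y$ is given degree
$\deg b+p^n\deg y$.

As a right $B$-module, $Bx^n$ is the direct sum, over $0\leq i<p^n$,
of the finitely generated graded modules $\bigoplus_jB_{p^nj+i}$.
Their local cohomology in degree $j$ is that of $B$ in degree
$p^nj+i$, so their Castelnuovo--Mumford regularities are bounded
above independently of $n$ and $i$. Regularity bounds the degrees of
generators \cite[\S15.3]{BS}. Applying this to these modules and to
their first syzygies, we find an integer $\kappa\geq0$ such that each
$Bx^n$ has a presentation with generators and relations in degrees at
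most $\kappa$, where $bx^n$ is given degree $p^{-n}\deg b$.

Tensor this presentation with $N$. In non-negative degrees only the
submodule $N':=\bigoplus_{j\geq-\kappa}N_j$ is involved. Thus
$Bx^n\otimes_BN'\to Bx^n\otimes_BN$ is an isomorphism in non-negative
degrees, for every $n$.

Let $M:=N'/\fj N'$, and let $m$ be the class of $\xi$. Then $M$ is
finitely generated over $A$ and is killed by a power of $B_+$. It is
therefore a $T$-module, and $\Phi_T(M)=\Phi_B(M)$. By the above,
\[
(Bx^n\otimes_BM)_{\geq0}\cong N_{\geq0}/\fj^{[p^n]}N_{\geq0},
\qquad x^nm\longmapsto F^n\xi .
\]
Now $F^n\xi=h^{p^n-1}\xi$ for even $n$, and $F^n\xi=h^{p^n-p}F\xi$
for odd $n$. So $h^p$ and a fixed power of $P$ kill every $x^nm$.
This proves (a).

Let $c_0\in A$ be the residue of $c$ modulo $P$. For large even $n$,
the element $x^ncm$ corresponds to $c_0^{p^n}h^{p^n-1}\xi$. As $A\xi$
is a free direct summand, this vanishes if and only if
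\[
c_0^{p^n}\in(\fj^{[p^n]}:h^{p^n-1})=hA+\fj^{[p^n]}.
\]
The equality holds because $\fj$ is $hA$ or $(h,h'^{\,i})$, where
$h,h'$ are regular parameters for $A$. Since $A/hA$ is a discrete
valuation ring, the condition is equivalent to $c_0\in\fj$.
\end{proof}

\begin{thm}\label{counter}
Let $p$ be any prime number.
\begin{enumerate}
\item[(i)] There is a complete normal local domain $T$ of
characteristic $p$, with residue field $\overline{\mathbb F}_p$, such
that $\bigcup_{\fa}\mathcal I(G(T/\fa))$, taken over the ideals $\fa$
of $T$, contains infinitely many prime ideals.
\item[(ii)] There is a Noetherian normal local domain $R$ with
completion $T$ such that, for every non-zero $c\in R$, some ideal
$\fa$ of $R$ has $c\,\fa^*\not\subseteq\fa^F$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Proposition \ref{modules} with $\fj=h_\nu A$. The
annihilator of the submodule of $G(M)$ generated by the image of $m$
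is radical. It contains a power of $P_\nu$ by (a), and is contained
in $P_\nu$ by (b). So $P_\nu\in\mathcal I(G(M))$. The annihilator of
$M$ has height at least $2$ in the normal domain $T$, and so contains
a regular sequence of length $2$. By Lemma \ref{cyclic}, $G(M)$ embeds
in $G(T/\fa)$ for some $\fa$. The primes $P_\nu$ are distinct by Lemma
\ref{distinct}.

(ii) Let $R$ be given by Theorem \ref{CL} for $T$ and $P$. It is
normal because $T$ is. Let $0\neq c\in R$. As $P\cap R=0$, the residue
$c_0\in A$ of $c$ is non-zero. By Lemma \ref{distinct},
$c_0\notin h_\nu A$ for some $\nu$. Choose an ideal $\fj$ of finite
colength in $A$ which contains $h_\nu$ but not $c_0$.

The module $M$ of Proposition \ref{modules} then has finite length,
and $\Phi_R(M)=\Phi_T(M)$. Since $P_\nu\not\subseteq P$, we have
$P_\nu\cap R\neq0$. So (a) shows that $m\in0^*_M$ over $R$, whereas
$cm\notin0^F_M$ by (b). As $R$ has depth at least $2$, Lemma
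\ref{cyclic} embeds $\Phi_R(M)$ in $\Phi_R(R/\fa)$ for some ideal
$\fa$. If $r\in R$ represents the image of $m$, then $r\in\fa^*$ and
$cr\notin\fa^F$.
\end{proof}

Part (i) uses infinitely many ideals $\fa$. We do not know whether
$\mathcal I(G(M))$ can be infinite for a single finitely generated
module $M$ over a complete local ring.

\end{document}
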